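\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Dirac physical measures on saddles]{Dirac physical measures on saddles:\\ short proofs and a smooth example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give new proofs of the two theorems of Guarino, Guih\'eneuf and Santiago on Dirac physical measures. The first says that, for a $C^1$ generic diffeomorphism, a physical measure on a periodic orbit with somewhere dense basin sits on a sink. The second provides a surface diffeomorphism with a saddle whose statistical basin is nowhere dense and has positive area. The original example is $C^1$ and not $C^2$. Ours is an explicit $C^\infty$ composition of a product map, a twist and a shear, and its basin is determined by one return formula and a comparison of areas. A double cover gives the corresponding result for historic behaviour.
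\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the basic aims of Ergodic Theory is to predict the time averages seen along a typical orbit. Let $f$ be a diffeomorphism of a manifold $M$. The \emph{statistical basin} of an invariant probability measure $\mu$ is
\[
\cB_f(\mu)=\Big\{x\in M;\ \frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\mu\ \text{ in the weak-* topology}\Big\},
\]
and $\mu$ is \emph{physical} when this set has positive Lebesgue measure.

The classical examples are the SRB measures of hyperbolic attractors \cite{Yo} and the Dirac masses on sinks. An unstable fixed point can also carry a physical measure. This happens for some quadratic maps \cite{HK} and some circle coverings \cite{Gu}. On surfaces, it happens for the saddle of a figure-eight attractor \cite{Yo} and for some saddles with homoclinic tangencies \cite{CV,KS}. In these surface examples the basin contains an open set.

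Guarino, Guih\'eneuf and Santiago \cite{GGS} conjectured that the saddles of a $C^1$ generic diffeomorphism never carry a physical measure. Extending \cite{Sa}, they obtained the following partial answer, which we reprove. We write $\mu_p$ for the invariant probability measure on the orbit of a periodic point $p$.

\begin{maintheorem}\label{A}
Let $M$ be a closed manifold of dimension $d\ge2$, and let $f$ belong to a suitable residual subset of $\Diff^1(M)$. If $p$ is a periodic point such that $\mu_p$ is physical and $\cB_f(\mu_p)$ is dense in a non-empty open set, then $p$ is a sink.
\end{maintheorem}

The overall plan is that of \cite{GGS}: a dominated splitting forbids physicality, and its absence allows a sink to attract part of $W^u(p)$. There, these steps rest on theorems of Catsigeras--Cerminara--Enrich \cite{CCE}, Potrie \cite{Po}, Bochi--Bonatti \cite{BB} and Gourmelon \cite{Go}. We use none of these four results. The first step becomes a direct volume count. For the second, we permute eigendirections as Bonatti, D\'iaz and Pujals do \cite{BDP}, and we let the new sink make one very long visit to $p$. This puts a point of $W^u(p)$ in its basin, so the ordinary Franks lemma is enough. See \cite{Po,Sh} for earlier ways of capturing unstable manifolds by sinks.

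Most of \cite{GGS} is devoted to showing that a saddle can have a nowhere dense basin of positive measure. The diffeomorphism built there is $C^1$ but not $C^2$, and has positive entropy. We prove a stronger statement.

\begin{maintheorem}\label{B}
Every closed surface carries a $C^\infty$ diffeomorphism $f$ with a hyperbolic saddle fixed point $p$ such that $\cB_f(\delta_p)$ is nowhere dense and has positive Lebesgue measure. Moreover, $f$ has zero topological entropy.
\end{maintheorem}

A compactly supported diffeomorphism of the plane can be placed in a chart and extended by the identity. So, as in \cite{GGS}, it suffices to prove a planar version.

\begin{maintheorem}\label{C}
There is a compactly supported $f\in\Diff^\infty(\R^2)$ for which the origin $O$ is a hyperbolic saddle fixed point and $\cB_f(\delta_O)$ is nowhere dense and has positive area. Every orbit outside $\cB_f(\delta_O)$ converges to a fixed point.
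\end{maintheorem}

The last assertion implies that all ergodic measures are Dirac masses, which gives the claim about entropy.

We borrow three ingredients from \cite{GGS}: the eigenvalues $\sigma^{-2},\sigma$, returns that act as a quarter turn, and a Cantor set $K$ of positive length. A remark in \cite[Section 6]{GGS} also suggests, without carrying it out, that infinitely many pushes in the gaps of $K$ could give a smooth example. The difference here is the direction of the push. In \cite{GGS}, unwanted orbits are pushed away from the stable manifold, on the side where they keep returning. This creates a horseshoe-like set whose geometry must then be controlled. We push them \emph{across} the stable manifold, to a side from which nothing returns. The surviving points then form a compact set, and a comparison of areas shows that it has no interior.

\subsection{Organization of the paper}
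Section~\ref{s.gen} proves Theorem~\ref{A}. Section~\ref{s.map} defines the example and computes its returns. Section~\ref{s.basin} proves Theorem~\ref{C} and treats historic behaviour. These last two sections use only calculus and are independent of Section~\ref{s.gen}.

\section{Generic diffeomorphisms: proof of Theorem~\ref{A}}\label{s.gen}

\subsection{Notations and definitions}
Let $p$ be a hyperbolic periodic point, with orbit $\cO(p)$ and Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. By a \emph{homoclinic orbit} we mean an orbit, other than $\cO(p)$, along which $W^s(\cO(p))$ and $W^u(\cO(p))$ meet transversally. The \emph{homoclinic class} $H(p)$ is the closure of the union of $\cO(p)$ and these orbits. Points of homoclinic orbits persist under small perturbations. By the inclination lemma, each of them is a limit of points of other homoclinic orbits.

An invariant splitting $E\oplus F$ over an invariant set, with $\dim F=k\ge1$, is \emph{$N$-dominated of rank $k$} if
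\[
|Df^N(x)w|\le\tfrac12|Df^N(x)v|\qquad\text{for all unit vectors } w\in E_x,\ v\in F_x.
\]
We allow $E=\{0\}$. Such splittings are continuous and extend to the closure. They also pass to limits: if $f_n\to f$ and $X_n$ has one for $f_n$, with $N$ and $k$ fixed, then the set of limits of sequences $x_n\in X_n$ has one for $f$. See \cite[Section 1]{BDP} or \cite[Appendix B]{BDV}.

A compact invariant set is \emph{Lyapunov stable} if it has a basis of forward invariant neighbourhoods. If such a set contains $p$, then each of these neighbourhoods contains $W^u(p)$, and hence so does the set.

\subsection{Tools for the proof}

\subsubsection{Generic results}
We quote the following facts.

\begin{theorem}\label{t.gen}
For $f$ in a residual subset of $\Diff^1(M)$:
\begin{enumerate}
\item all periodic points are hyperbolic (Kupka--Smale);
\item the chain recurrence class of a periodic point $p$ is $H(p)$ \cite{BC}; in particular, $p\in\omega(x)$ implies $\omega(x)\subset H(p)$;
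\item $\omega(x)$ is Lyapunov stable for all $x$ in a residual subset of $M$ \cite{MP,BC}.
\end{enumerate}
\end{theorem}

We add one more generic condition. For $V$ in a countable basis of $M$ and $n\ge1$, consider the set of $g$ such that $g^n$ has a hyperbolic fixed point in $V$ whose unstable manifold meets the basin of a sink. This set is open. So a generic $f$ lies on none of the boundaries of these sets, and therefore satisfies:
\begin{enumerate}
\item[(4)] if arbitrarily small perturbations make the unstable manifold of a periodic point $p$ meet the basin of a sink, then $W^u_f(p)$ already meets the basin of a sink.
\end{enumerate}

\subsubsection{Perturbations of the derivative}
We use Franks' lemma \cite{Fr} in this form. Given a neighbourhood $\cU$ of $f$, there is $\eta>0$ with the following property for every $g$ close enough to $f$. Any change of $Dg$ by less than $\eta$ on a finite set $X$ is realized by an element of $\cU$ which equals $g$ on $X$ and outside a prescribed neighbourhood of $X$.

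The next observation goes back to Ma\~n\'e \cite{Ma}.

\begin{lemma}\label{l.mane}
Given $\eta>0$, there is $N$ such that the following holds for all $g$ near $f$. Suppose that an invariant splitting $E\oplus F$ over a non-periodic orbit is not $N$-dominated. Then $Dg$ can be changed by less than $\eta$ along a finite orbit segment, so that the new product sends a non-zero vector of $F$ into $E$.
\end{lemma}

\begin{proof}
For a small fixed $\eps$, we may precompose each derivative with any map $\eps$-close to the identity. Such a map can send a vector $u$ to any $u'$ with $|u'-u|\le\eps|u|$. If unit vectors of $E$ and $F$ are $\eps$-close somewhere, one such correction suffices.

Otherwise the projection $\pi_E$ onto $E$ along $F$ has norm at most $2/\eps$ everywhere. Take unit vectors $w\in E_x$ and $v\in F_x$ with $|Dg^Nw|>\frac12|Dg^Nv|$. Send $v$ to $v+\eps w$ at $x$, and insert $\mathrm{Id}+\frac{\eps^2}2\pi_E$ at the next $N-1$ points. We arrive at
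\[
Dg^Nv+\eps(1+\eps^2/2)^{N-1}Dg^Nw .
\]
For $N$ large in terms of $\eps$, a last correction sends this vector into $E$.
\end{proof}

\subsubsection{A volume estimate}
The following lemma is a special case of the entropy inequalities of \cite{CCE,CYZ}. In this case it has a short direct proof.

\begin{lemma}\label{l.vol}
Suppose that $H(p)$ has a dominated splitting $E\oplus F$ of rank $k$, and that $\lambda_1+\dots+\lambda_k>0$. Then $\{x\in\cB_f(\mu_p);\ \omega(x)\subset H(p)\}$ has zero Lebesgue measure.
\end{lemma}

\begin{proof}
Replace $f$ by an iterate which fixes $\cO(p)$ pointwise and for which the splitting is $1$-dominated. Points of the original basin still spend asymptotically all their time near $\cO(p)$.

Extend $E$ and $F$ continuously to a neighbourhood of $H(p)$, and consider the cones $C_x=\{w+v\in E_x\oplus F_x;\ |w|\le a|v|\}$. Take $a,c>0$ so small that, at the points of $\cO(p)$, the map $Df$ multiplies the volume of every $k$-plane in the cone by more than $e^{3c}$. Write $y-x$ for $\exp_x^{-1}(y)$. Over $H(p)$, the derivative halves the opening of the cones. Hence there are a neighbourhood $W$ of $H(p)$ and a small $\delta>0$ such that, when $x,f(x)\in W$, we have $Df(C_x)\subset C_{f(x)}$ and
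\begin{equation}\label{e.sec}
d(x,y)<\delta,\quad y-x\in C_x\quad\Longrightarrow\quad f(y)-f(x)\in C_{f(x)}.
\end{equation}
It suffices to show that the set $Z$ of points of the basin whose forward orbit stays in $W$ is null. By Fubini's theorem, we need only show that $Z\cap D$ has zero $k$-volume for every small $k$-disc $D$ whose tangent planes and secants lie in the cones.

Fix a finite Borel partition of $M$ into pieces of diameter less than $\delta$, with each point of $\cO(p)$ interior to a piece. Choose $\eps>0$ so that only $O(e^{cn})$ itineraries from time $0$ to time $n$ change piece at most $\eps n$ times. Let $Z_n$ be the set of points of $Z\cap D$ which have such an itinerary and at which $f^n|_D$ has Jacobian at least $e^{2cn}$. Every point of $Z\cap D$ belongs to $Z_n$ for all large $n$.

Let $X\subset Z_n$ be the set of points with one given itinerary. By \eqref{e.sec} and induction, all secants of $f^n(X)$ lie in the cones. So, in a chart, $f^n(X)$ is a uniformly Lipschitz graph over a bounded subset of a $k$-plane, and its $k$-volume is uniformly bounded. Thus $X$ has volume $O(e^{-2cn})$, and $Z_n$ has volume $O(e^{-cn})$. Fatou's lemma concludes.
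\end{proof}

\subsubsection{A perturbative result}

\begin{prop}\label{p.sink}
Let $p$ be a hyperbolic periodic point with $\lambda_1>0$ and $\lambda_1+\dots+\lambda_m\le0$ for some $m$. Suppose that $H(p)$ has no dominated splitting of rank less than $m$. Then every open neighbourhood $\cU$ of $f$ contains a diffeomorphism for which $W^u(p)$ meets the basin of a sink.
\end{prop}

\begin{proof}
The hyperbolic splitting over $\cO(p)$ has rank less than $m$, so $H(p)\ne\cO(p)$ and homoclinic orbits exist. Take $\eta$ from Franks' lemma and $N$ from Lemma~\ref{l.mane}. Since domination passes to limits, for $g$ near $f$ the class $H_g(p)$ has no $N$-dominated splitting of rank less than $m$.

Choose such a $g$, equal to $f$ on $\cO(p)$, so that some iterate $g^q$ is given in a chart around $p$ by
\[
A=\operatorname{Diag}(\alpha_1,\dots,\alpha_d),\qquad \alpha_1\ge\dots\ge\alpha_d>0,\qquad \alpha_1\cdots\alpha_m<1.
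\]
To obtain it, linearize the return map at $p$ and multiply it by a scalar slightly less than $1$. Then perturb it to have distinct eigenvalues with arguments in $2\pi\mathbb Q$.

On a homoclinic orbit $z$ of $g$, choose points $a$ and $b=g^\tau(a)$ lying in the local unstable and stable subspaces of the chart, respectively. A \emph{transition} along $z$ is the matrix, in the chart, of a product of linear maps which differ by less than $\eta$ from $Dg(a),\dots,Dg(g^{\tau-1}(a))$. Here the segment may be prolonged at either end by any multiple of $q$. The transitions along $z$ form an open set. By prolonging, we see that this set is stable under left and right multiplication by matrices in a fixed neighbourhood of $A$.

Write $\Delta_j$ for the upper left $j\times j$ minor, and $s_k$ for the transposition $(k\ \,k+1)$.

\medskip
\noindent\emph{Step 1: for each $k<m$, infinitely many homoclinic orbits have a transition $B$ with $\Delta_k(B)=0$.}

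Along $z$, let $F$ be the invariant bundle equal to $\langle e_1,\dots,e_k\rangle$ at $a$, and let $E$ be the one equal to $\langle e_{k+1},\dots,e_d\rangle$ at $b$. A transition has $\Delta_k=0$ exactly when it sends a non-zero vector of $F$ into $E$. If $z$ has no such transition, then $E\oplus F$ is a splitting, and it is $N$-dominated by Lemma~\ref{l.mane}. This cannot hold for all but finitely many $z$, because those orbits would be dense in $H_g(p)$.

\medskip
\noindent\emph{Step 2: each of these orbits has a transition which permutes the coordinate axes according to $s_k$.}

The set $\{\Delta_k=0\}$ is the image of a vector space under a polynomial map: write the corner block as a product of $k\times(k-1)$ and $(k-1)\times k$ matrices. The matrix of $s_k$ shows that no other $\Delta_j$ vanishes identically on this set. By openness, we may therefore assume that $\Delta_j(B)=0$ exactly for $j=k$.

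Gaussian elimination gives $B=LPU$, where $L$ and $U$ are lower and upper triangular with unit diagonal, and $P$ permutes the axes. Since $\Delta_j(P)=\Delta_j(B)$, the permutation preserves $\{1,\dots,j\}$ exactly for $j\neq k$. So it is $s_k$.

Take $D$ near $A$, diagonal with strictly decreasing entries. Then $L_n=D^nLD^{-n}$ and $U_n=D^{-n}UD^n$ tend to the identity. For large $n$, the required transition is
\[
(AL_n^{-1})\,D^nBD^n\,(U_n^{-1}A)=AD^nPD^nA .
\]

\medskip
\noindent\emph{Step 3: a sink which makes one long visit to $p$.}

Choose $c,C>0$ with $\alpha_1\le e^C$, with $\alpha_1\cdots\alpha_m\le e^{-c}$, and with $\alpha_j\le e^{-c}$ whenever $\alpha_j<1$. Fix integers $\kappa,\nu$ such that
\[
c\kappa>Cm^2,\qquad c\nu>C\kappa,
\]
and put $r=\nu m(m-1)$. Take distinct homoclinic orbits $z_1,\dots,z_r$, with transitions $B_1,\dots,B_r$ whose permutations run cyclically through $s_1,\dots,s_{m-1}$. Realize these transitions by Franks' lemma, without changing $g$ on the $z_i$ or near $\cO(p)$. We keep the name $g$ for the resulting element of $\cU$, and for its further small perturbations.

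Let $Q$ be a closed cube around $p$ on which $g^q=A$. Take it so small that each $z_i$ has a point outside $\widehat Q=Q\cup g(Q)\cup\dots\cup g^q(Q)$. Prolong the segments until their endpoints $a_i$ and $b_i=g^{\tau_i}(a_i)$ are interior to $Q$. This only multiplies the $B_i$ by powers of $A$. By an arbitrarily small perturbation near one point of each $z_i\setminus\widehat Q$, arrange that
\[
g^{\tau_i}(a_i+v)=b_i+B_iv\qquad\text{for all small } v.
\]

Now let $n$ be large. Put $n_i=n$ for $i<r$ and $n_r=\kappa n$. With indices modulo $r$, set
\[
x_i=a_i+A^{n_{i-1}}b_{i-1},\qquad y_i=b_i+A^{-n_i}a_{i+1},\qquad\text{so that}\quad A^{n_i}y_i=x_{i+1}.
\]
As $n\to\infty$, we have $x_i\to a_i$ and $y_i\to b_i$. So, after adding cut-off translations near the same points of $z_i\setminus\widehat Q$, we have $g^{\tau_i}(x_i+v)=y_i+B_iv$ on a ball independent of $n$. These perturbations tend to zero in the $C^1$ topology. Since $A$ is diagonal, an $A$-orbit segment with both ends in $Q$ lies in $Q$. Hence there is $\rho>0$, independent of $n$, such that
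\begin{equation}\label{e.follow}
g^{\tau_i+qn_i}(x_i+v)=x_{i+1}+A^{n_i}B_iv\qquad\text{whenever}\quad |v|,\ |A^{n_i}B_iv|\le\rho .
\end{equation}
In particular $x_1$ is periodic.

Let $\Pi_i=A^{n_i}B_i\cdots A^{n_1}B_1$. Consider a block of $m(m-1)$ consecutive factors $A^nB_i$, starting with one of type $s_1$. The permutation $s_{m-1}\cdots s_1$ is an $m$-cycle. Therefore, during the block, each of the first $m$ axes occupies each of the first $m$ places exactly $m-1$ times. The other axes stay in place, and $\alpha_j<1$ for $j>m$. So the block is a diagonal matrix of norm $O(e^{-cn})$, with constants independent of $n$. It follows that
\[
\|\Pi_i\|=O(e^{Cm^2n})\quad(i<r),\qquad\qquad \|\Pi_r\|=O(e^{(C\kappa-c\nu)n}).
\]
On the other hand, the long visit makes $v_0=a_1-x_1=-A^{\kappa n}b_r$ of size $O(e^{-c\kappa n})$.

For large $n$, then, $\|\Pi_r\|\le\frac12$ and all the vectors $\Pi_i\Pi_r^jv_0$, $j\ge0$, have norm at most $\rho$. By \eqref{e.follow}, the orbit of $x_1$ is a sink and it attracts $a_1$. Finally $a_1\in W^u(p)$, because its backward orbit lies in $\widehat Q$.
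\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Let $f$ satisfy (1)--(4). Suppose that $\mu_p$ is physical and that $p$ is not a sink, so that $\lambda_1>0$. By (2), every point of the basin has its $\omega$-limit set in $H(p)$. Lemma~\ref{l.vol} with $k=d$ gives $\lambda_1+\dots+\lambda_d\le0$. Let $m$ be the least integer with $\lambda_1+\dots+\lambda_m\le0$. By Lemma~\ref{l.vol} again, $H(p)$ has no dominated splitting of rank less than $m$. By Proposition~\ref{p.sink} and (4), $W^u(p)$ meets the basin of a sink.

Suppose now that $\cB_f(\mu_p)$ is dense in a non-empty open set $V$. The set $\{x;\ p\in\omega(x)\}$ is a $G_\delta$ containing this basin, so it is residual in $V$. By (3), it contains a point $x$ with $\omega(x)$ Lyapunov stable. Then $\omega(x)\supset W^u(p)$, so the orbit of $x$ enters the basin of a sink. This contradicts $p\in\omega(x)$.\qed

\section{A twist and a shear with explicit returns}\label{s.map}

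We work on the cylinder $\R\times(\R/100\Z)$, with coordinates $(x,y)$ and $O=(0,0)$. The dynamics takes place in the annulus $\cA=\{|x|\le10\}$. We split it into a rectangle and a \emph{trap}:
\[
\cQ=[-10,10]\times[0,1],\qquad \cT=[-10,10]\times(1,100).
\]

\subsection{Description of the diffeomorphism}
All the functions below are $C^\infty$.

\subsubsection{The product map}
Let $\gamma$ be an increasing diffeomorphism of $\R$ with $\gamma(y+100)=\gamma(y)+100$ and $\gamma(y)=20y$ for $|y|\le1$. Put
\[
L(x,y)=\big(x/400,\ \gamma(y)\big)\qquad\text{on }\cA.
\]
Extend $L$ to the cylinder as $\big(G(x),\,\chi(x)\gamma(y)+(1-\chi(x))y\big)$. Here $G$ is an increasing diffeomorphism with $|G(x)|<|x|$ for $0<|x|<11$, the function $\chi$ takes values in $[0,1]$, and $G(x)=x$, $\chi(x)=0$ for $|x|\ge11$.

\subsubsection{The twist}
Let $R$ rotate the circle of radius $r$ centred at $(0,10)$ counter-clockwise by an angle $\theta(r)\in[0,\pi/2]$. We take $\theta=\pi/2$ for $r\le8$, and $R$ is the identity outside the disc of radius $9$. This map preserves area, and $R(x,y)=(10-y,\,10+x)$ on the disc of radius $8$.

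\subsubsection{The shear}
Fix a Cantor set $K\subset[4,6]$ of positive length, symmetric about $5$, so that $10-K=K$. Every closed subset of $\R$ is the zero set of a non-negative smooth function. So there is $\beta:\R\to[0,90]$, supported in $[3,7]$, which equals $90$ exactly on $K$. Put
\[
S(x,y)=\big(x,\ y+\beta(x)\big),\qquad \varphi=90-\beta .
\]
The shear preserves area, and $\varphi\ge0$ vanishes exactly on $K$.

\medskip
Our diffeomorphism is
\[
\boxed{\,f=S\circ R\circ L\,.}
\]
The twist lays a piece of the unstable axis $x=0$ horizontally. The shear then carries this piece around the cylinder, until it touches the stable axis $y=100\equiv0$ from below, exactly along $K$.

Points with $|x|\ge11$ are fixed. All other orbits enter $\cA$, and $f(\cA)\subset\{|x|\le9\}$. For $|x|\le10$ and $|y|\le1/20$, neither $R$ nor $S$ moves the point $L(x,y)$, so
\begin{equation}\label{e.lin}
f(x,y)=(x/400,\ 20y).
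\end{equation}
Thus $O$ is a hyperbolic saddle.

\subsection{The trap and the returns}

\begin{lemma}\label{l.trap}
We have $f(\cT)\subset\cT$, and every orbit in $\cT$ converges to a fixed point other than $O$.
\end{lemma}

\begin{proof}
The set $L(\cT)$ lies in $\{|x|\le1/40,\ 20<y<100\}$, where $R$ and $S$ are the identity. So $f=L$ on $\cT$. The $\gamma$-orbit of a point of $(1,100)$ is monotone and cannot converge to the repelling fixed point $100$. It therefore converges to a fixed point in $(1,100)$.
\end{proof}

Take $(x,y)\in\cQ$ with $y>0$. Its \emph{return time} is the integer $n\ge1$ such that $Y=20^ny\in(1,20]$. By \eqref{e.lin}, the iterates $f^j(x,y)=(400^{-j}x,\,20^jy)$ lie in $\cQ$ for $0\le j<n$, and
\[
f^n(x,y)=S\circ R\,(u,Y),\qquad\text{where } u=400^{-n}x .
\]

\begin{lemma}\label{l.ret}
If $Y\in[3,7]$, then
\begin{equation}\label{e.ret}
f^n(x,y)=\big(10-Y,\ \ 400^{-n}x-\varphi(10-Y)\big).
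\end{equation}
If $f^n(x,y)\notin\cT$, then $Y\in[3,7]$ and $\varphi(10-Y)\le400^{-n}x$.
\end{lemma}

\begin{proof}
Note that $|u|<1$. If $Y\in[3,7]$, then $(u,Y)$ lies in the disc of radius $8$. So $S\circ R(u,Y)=(10-Y,\ 100+u-\varphi(10-Y))$, which is \eqref{e.ret}.

In general, write $v=Y-10$ and
\[
R(u,Y)=(x',y')=\big(u\cos\theta-v\sin\theta,\ \ 10+u\sin\theta+v\cos\theta\big),
\]
with $\theta\in[0,\pi/2]$. We have $|x'|\le9$ and $1<y'\le20$. If $S(x',y')\notin\cT$, then $y'+\beta(x')\ge100$. This forces $y'\ge10$ and $\beta(x')>0$, so $x'\in[3,7]$. Since $|u|<1$, the inequality $x'\ge3$ gives $v<0$, and hence $y'-10<1$. Thus $(x',y')$ lies in the disc of radius $8$, and $\theta=\pi/2$. We conclude that $10-Y=x'\in[3,7]$. The inequality $y'+\beta(x')\ge100$ now reads $\varphi(10-Y)\le u$.
\end{proof}

\section{Determining the basin: proof of Theorem~\ref{C}}\label{s.basin}

\subsection{The set of surviving points}
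Consider the compact set
\[
\Sigma=\{z\in\cQ;\ f^j(z)\in\cQ\ \text{ for all } j\ge0\}.
\]
An orbit in $\Sigma$ which meets $\{y=0\}$ converges to $O$. Any other orbit in $\Sigma$ has successive returns $z_0=z$ and $z_{k+1}=f^{n_k}(z_k)$, where $n_k$ is the return time of $z_k=(x_k,y_k)$. Lemma~\ref{l.ret} gives
\begin{equation}\label{e.surv}
y_k\in20^{-n_k}[3,7],\qquad x_{k+1}\in[3,7],\qquad y_{k+1}+\varphi(x_{k+1})\le10\cdot20^{-2n_k}.
\end{equation}
Since $y_{k+1}>20^{-n_{k+1}}$ and $10<20$, it follows that
\begin{equation}\label{e.double}
n_{k+1}\ge2n_k .
\end{equation}

\begin{lemma}\label{l.basin}
We have $\cB_f(\delta_O)\cap\cA=\Sigma$.
\end{lemma}

\begin{proof}
Points of $\cA\setminus\Sigma$ enter $\cT$, so they are not in the basin by Lemma~\ref{l.trap}. For a point of $\Sigma$ with infinitely many returns, the orbit follows the linear map \eqref{e.lin} between two returns. So all but a bounded number of these $n_k$ iterates lie in any given neighbourhood of $O$. As $n_k\to\infty$, the empirical measures tend to $\delta_O$.
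\end{proof}

\begin{lemma}\label{l.pos}
The set $\Sigma$ contains $K\times20^{-1}K$, and so has positive area.
\end{lemma}

\begin{proof}
For $x,Y\in K$ and $n\ge1$, formula \eqref{e.ret} gives
\[
f^n(x,\ 20^{-n}Y)=(10-Y,\ 20^{-2n}x)\in K\times20^{-2n}K .
\]
So the orbit of such a point never leaves $\cQ$.
\end{proof}

\begin{lemma}\label{l.int}
The set $\Sigma$ has empty interior.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ contains a non-empty connected open set $U$. Its forward images are open subsets of $\cQ$, so they avoid $\{y=0\}$, and \eqref{e.surv} holds for all points of $U$. The intervals $20^{-n}[3,7]$ are separated from one another. By connectedness and induction, each $n_k$ is therefore constant on $U$.

Put $t_k=n_0+\dots+n_{k-1}$, and note that $t_k\le n_k$ by \eqref{e.double}. Let $I_k$ be the projection of $f^{t_k}(U)$ on the $x$-axis. It is an interval, and $f^{t_k}(U)\subset I_k\times20^{-n_k}[3,7]$. The Jacobian of $f$ on $\cQ$ is $1/20$, because $R$ and $S$ preserve area. Hence
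\[
20^{-t_k}\area(U)=\area\big(f^{t_k}(U)\big)\le4\,|I_k|\,20^{-n_k},
\]
and so $|I_k|\ge\area(U)/4$ for all $k\ge1$.

By \eqref{e.surv}, the intervals $I_k$ lie in $[3,7]$ and $\sup_{I_k}\varphi\to0$. A subsequence of them converges to a non-degenerate interval on which $\varphi$ vanishes. This is impossible, since $K$ contains no interval.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Lemmas~\ref{l.basin} and~\ref{l.pos}, the basin has positive area. Suppose that it is dense in a non-empty open set $V$. A point of the basin in $V$ has an iterate in the interior of $\cA$. So, after shrinking $V$, we have $f^j(V)\subset\cA$ for some $j$. Then the closed set $\Sigma$ is dense in $f^j(V)$, and hence contains it. This contradicts Lemma~\ref{l.int}.

An orbit outside the basin is either fixed or enters $\cT$, so it converges to a fixed point.

Finally, identify the cylinder with a punctured plane, in such a way that $O$ is the origin. As $f$ is the identity for $|x|\ge11$, it extends to a compactly supported $C^\infty$ diffeomorphism of $\R^2$.\qed

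\subsection{Historic behaviour}
A point has \emph{historic behaviour} when its empirical measures do not converge. The last result of \cite{GGS} also has a smooth version.

\begin{prop}
There is a compactly supported $C^\infty$ diffeomorphism of the plane, with two hyperbolic saddles, whose set of points with historic behaviour is nowhere dense and has positive area.
\end{prop}

\begin{proof}
Take the lift of $f$ to $\R\times(\R/200\Z)$ which is the identity for $|x|\ge11$. It has saddles at $(0,0)$ and $(0,100)$. Orbits lying over the complement of $\cB_f(\delta_O)$ converge to fixed points. So the historic set lies over $\cB_f(\delta_O)$, and is nowhere dense.

Consider an orbit lying over a point of $K\times20^{-1}K$. The proof of Lemma~\ref{l.ret} shows that it switches between the two lifts of $\cQ$ at each return. By \eqref{e.double},
\[
n_k+n_{k-2}+\cdots\ \ge\ 2\,(n_{k-1}+n_{k-3}+\cdots).
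\]
So at the end of each stay, the orbit has spent at least two thirds of its time in the rectangle it is leaving. The two rectangles are disjoint compact sets, so the empirical measures do not converge. We pass to the plane as before.
\end{proof}

\end{document}
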